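\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fftp}{falsification by fellow traveler property}

\begin{document}

\title[Fellow traveling and type $\F_\infty$]
{The falsification by fellow traveler property\\ and type $\F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that groups with the \fftp\ are of type $\F_\infty$. The same holds for
every group acting geometrically on a graph with stable intervals, and in
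particular for all weakly modular groups.
\end{abstract}

\maketitle

\section{Introduction}

The main result of this article is that a group which has the \fftp\ for some
finite generating set is of type $\F_\infty$. That is, it has an
Eilenberg--MacLane space with finitely many cells in each dimension.

The property is due to Neumann and Shapiro \cite{NS}, who showed that it makes
the language of geodesics regular. It implies Elder's basepoint loop shortening
property, which implies Cannon's almost convexity \cite{Eloop,Cannon}, and each
of the three conditions gives a finite presentation. Elder proved in \cite{Efin}
that the \fftp\ gives type $\F_3$ and an at most exponential second order
isoperimetric function, and in \cite{Eloop} he raised the question of whether the
weaker conditions also give $\F_3$. We know of no earlier result above dimension
three, even for the strongest condition. The usual route to $\F_\infty$ is
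through a combing \cite{Alonso}, and the property does not supply one: it lets us
follow any given geodesic by another, but not make these choices consistently.

We work under a weaker hypothesis, that of {\em stable intervals}, introduced by
Lang \cite{Lang}. Lang showed that a group with stable intervals acts properly on
a contractible, locally finite polyhedral complex, and that this action is
cocompact if the group is hyperbolic. In Theorem \ref{thm:main} we prove that
every group acting geometrically on a graph with stable intervals is of type
$\F_\infty$. Corollary \ref{cor:fftp} is the case of the \fftp, and Corollary
\ref{cor:wm} is the case of the weakly modular graphs studied in \cite{CCHO}.
Theorem \ref{thm:higher} shows that these groups satisfy a homological form of
almost convexity, and an exponential isoperimetric inequality, in every dimension.

The proof has two parts. The geometric part, Proposition \ref{prop:merge}, says
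that the geodesics from a vertex $y$ to a distant vertex $x$ can nearly be made to
merge at one vertex, within a bounded distance of $y$. It rests on a counting
argument in a single small ball. The homological part is an induction on
dimension. If $n$-cycles can be filled along almost geodesic paths, then merging
lets us fill them locally. Local fillings let us push $(n+1)$-cycles towards a
basepoint, and pushing fills $(n+1)$-cycles along almost geodesic paths.

Two ideas are borrowed. Pushing cycles into smaller balls goes back to Cannon
\cite{Cannon} in dimension one and is used in \cite{Efin} in dimension two. Doing
so by a chain map of a free resolution follows the method of Bieri and Renz
\cite{BR}. The article ends with some examples and questions.

\section{Preliminaries}

Throughout, $\Gamma$ is a connected, locally finite graph with vertex set $V$ and
path metric $d$, and $B(x,r)$ is the set of vertices at distance at most $r$ from
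$x$. An action of a group $G$ on $\Gamma$ by automorphisms is {\em geometric} if
vertex stabilizers are finite and there are finitely many orbits of vertices. The
basic example is the Cayley graph of a pair $(G,X)$, where $X$ is a finite
generating set closed under inversion. Paths are edge paths, parameterized by arc
length and constant after they reach their endpoint.

\begin{defn}[Falsification by fellow traveler property]
$\Gamma$ has the {\em \fftp} with constant $k$ if for every path $w$ that is not a
geodesic there is a strictly shorter path $w'$, with the same endpoints, such that
$d(w(t),w'(t))\leq k$ for all $t\geq 0$. A pair $(G,X)$ has the property if its
Cayley graph does.
\end{defn}

\noindent
The asynchronous version of this property is equivalent to it \cite{Efin}. The
property holds for every finite generating set of a hyperbolic or abelian group,
and for suitable generating sets of virtually abelian groups, geometrically finite
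hyperbolic groups \cite{NS} and Garside groups \cite{Holt}. See \cite{Howarth} for
recent examples.

\begin{defn}[Detour, interval]
For $x,u,y\in V$ the {\em detour} through $u$ is
\[ e(x,u,y)=d(x,u)+d(u,y)-d(x,y)\geq 0. \]
The {\em interval} $I(x,y)$ is the set of $u$ with $e(x,u,y)=0$, that is, the set
of vertices on geodesics from $x$ to $y$.
\end{defn}

\noindent
Moving $y$ a distance $r$ changes $e(x,u,y)$ by at most $2r$.

\begin{defn}[Stable intervals]
Let $\beta\geq 1$ be an integer. $\Gamma$ has {\em $\beta$-stable intervals} if,
for all $x\in V$ and all adjacent $y,y'\in V$, every vertex of $I(x,y)$ is within
$\beta$ of a vertex of $I(x,y')$. It has {\em stable intervals} if this holds for
some $\beta$.
\end{defn}

\noindent
It follows that for arbitrary $y,y'$, every vertex of $I(x,y)$ is within
$\beta\, d(y,y')$ of $I(x,y')$. The next two lemmas are known (see \cite{Lang}),
and we include their short proofs.

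\begin{lem}\label{lem:fftp}
If $\Gamma$ has the \fftp\ with integer constant $k\geq1$, then it has $2k$-stable
intervals.
\end{lem}

\begin{proof}
Let $u=w(t)$ be a vertex on a geodesic $w$ from $x$ to $y$, and extend $w$ by an
edge to $y'$. The extended path has length at most $d(x,y')+2$. Shortening it at
most twice gives a geodesic $w'$ from $x$ to $y'$ with $d(u,w'(t))\leq 2k$.
\end{proof}

\begin{lem}[Projection to an interval]\label{lem:proj}
If $\Gamma$ has $\beta$-stable intervals, then every vertex $u$ is within
$\beta\, e(x,u,y)$ of $I(x,y)$.
\end{lem}

\begin{proof}
Let $u=y_0,y_1,\dots,y_m=y$ be a geodesic. Then $e(x,u,y)$ is the sum of the
non-negative integers $1+d(x,y_i)-d(x,y_{i+1})$ for $0\leq i<m$. If the $i$-th
term is zero then $I(x,y_i)\subseteq I(x,y_{i+1})$. For each of the other terms,
of which there are at most $e(x,u,y)$, we pass from $I(x,y_i)$ to $I(x,y_{i+1})$
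by moving at most $\beta$. Since $u\in I(x,y_0)$, the lemma follows.
\end{proof}

\begin{defn}[Almost convex]
$\Gamma$ is {\em almost convex} if there is a constant $C$ such that, for every
ball $B(x,N)$, any two of its vertices at distance at most $2$ are joined inside
the ball by a path of length at most $C$.
\end{defn}

\noindent
The second half of the following proof is Cannon's argument \cite{Cannon}.

\begin{lem}\label{lem:fp}
If $\Gamma$ has $\beta$-stable intervals then it is almost convex, and every group
acting geometrically on it is finitely presented.
\end{lem}

\begin{proof}
We show that $u,v\in B(x,N)$ with $d(u,v)\leq 3$ are joined in $B(x,N)$ by a path
of length at most $12\beta+3$. If $d(x,u)\leq 3\beta$, join them through $x$.
Otherwise take $a\in I(x,u)$ with $d(a,u)=3\beta$, and $b\in I(x,v)$ with
$d(a,b)\leq 3\beta$. Follow geodesics from $u$ to $a$, from $a$ to $b$, and from
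$b$ to $v$. These lie in $I(x,u)$, $B(a,3\beta)$ and $I(x,v)$ respectively, hence
in $B(x,N)$. Their lengths are at most $3\beta$, $3\beta$ and $6\beta+3$.

Now attach a $2$-cell along every loop of length at most $12\beta+6$. Given a loop
in $B(x,N+1)$, move each of its vertices at most one step into $B(x,N)$, and join
consecutive vertices as above. The new loop lies in $B(x,N)$ and is homotopic to
the old one. By induction the $2$-complex is simply connected. A group acting
geometrically on $\Gamma$ acts properly and cocompactly on this complex, so it is
finitely presented \cite[I.8.11]{BH}.
\end{proof}

\begin{defn}[Types $\F_n$ and $\FP_n$]
Let $0\leq n\leq\infty$. A group $G$ is of {\em type $\F_n$} if it has a $K(G,1)$
with finitely many cells in each dimension up to $n$. It is of {\em type $\FP_n$}
if the trivial $\Z G$-module $\Z$ has a free resolution that is finitely generated
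in each degree up to $n$.
\end{defn}

\noindent
We will use the standard fact that a finitely presented group of type $\FP_\infty$
is of type $\F_\infty$ \cite[VIII.7]{Brown}.

\section{Merging geodesics}

From here to the end of Section \ref{sec:finiteness}, the group $G$ acts
geometrically on $\Gamma$, and $\Gamma$ has $\beta$-stable intervals. In this
section we prove the merging property. It is easiest to see after passing to a
limit.

Fix $y\in V$ and a sequence of vertices $x_i$, and suppose that the functions
\[ h_i=d(x_i,\cdot)-d(x_i,y) \]
converge pointwise to $h\colon V\to\Z$. Then $h$ is $1$-Lipschitz, and on any
finite set $h_i=h$ for all large $i$. Define the {\em cone below} $v\in V$ to be
\[ C(v)=\{u\in V: h(v)-h(u)=d(u,v)\}. \]
Since $u\in I(x_i,v)$ exactly when $h_i(v)-h_i(u)=d(u,v)$, for each $v$ and $r$ we
have
\begin{equation}\label{eq:limit}
C(v)\cap B(v,r)=I(x_i,v)\cap B(v,r)\quad\text{for all large } i.
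\end{equation}
Cones have the following properties.
\begin{enumerate}
\item[(a)] We have $v\in C(v)$. If $u\in C(v)$, then $C(u)\subseteq C(v)$ and
$I(u,v)\subseteq C(v)$.
\item[(b)] Every vertex of $C(v)$ is within $\beta\, d(v,v')$ of $C(v')$.
\end{enumerate}
Property (a) holds because $h$ is $1$-Lipschitz. Property (b) follows from
\eqref{eq:limit} and stability of intervals.

Call $C(v)$ {\em directed} if $C(a)\cap C(b)\neq\emptyset$ for all $a,b\in C(v)$.
By (a) and induction, the cones below any finitely many vertices of a directed
cone have a common vertex.

\begin{lem}[Directed cones]\label{lem:directed}
There is a vertex $y'\in C(y)$ such that $C(y')$ is directed.
\end{lem}

\begin{proof}
Suppose not. We construct vertices $y=v_0,v_1,v_2,\dots$ of $C(y)$ with nested
cones. Given $v_{j-1}$, choose $a,b\in C(v_{j-1})$ with $C(a)\cap C(b)=\emptyset$.
A geodesic from $v_{j-1}$ to $b$ lies in $C(v_{j-1})$. The cone below its first
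vertex meets $C(a)$, and the cone below its last vertex does not. So it has
adjacent vertices $p_j,q_j$ such that $C(p_j)$ meets $C(a)$ and $C(q_j)$ does not.
Choose $v_j\in C(p_j)\cap C(a)$. Then
\[ C(v_j)\subseteq C(p_j)\subseteq C(v_{j-1}),\qquad
   C(q_j)\subseteq C(v_{j-1})\setminus C(v_j). \]

Fix $m\geq 1$. For each $1\leq j\leq m$ we have $v_m\in C(p_j)$, so by (b) the
ball $B(v_m,\beta)$ contains a vertex of $C(q_j)$. The sets
$C(v_{j-1})\setminus C(v_j)$ are pairwise disjoint, so this ball has at least $m$
vertices. But there are only finitely many $G$-orbits of balls of radius $\beta$,
and each ball is finite. For large $m$ this is a contradiction.
\end{proof}

The lemma gives no bound on $d(y,y')$. We compensate by allowing a small relative
error, and by letting the scale at which we look depend on the pair of vertices.

\begin{prop}[Merging]\label{prop:merge}
For all $\delta>0$ and $t_0\geq 1$ there is a constant $D$ with the following
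property. For all $x,y\in V$ there are an integer $t$ with $t_0\leq t\leq D$ and a
vertex $x'\in B(y,D)$ such that
\[ e(x,x',u)\leq\delta t\quad\text{for all } u\in I(x,y)\cap B(y,2t). \]
\end{prop}

\begin{proof}
Otherwise, for each positive integer $i$ there is a pair $x_i,y_i$ for which the
conclusion fails with $D=i$. After translating by $G$ and restricting $i$ to an
infinite set, we may assume that all $y_i$ equal one vertex $y$. By a diagonal
argument we may also assume that the functions $h_i$ above converge pointwise.

Let $y'$ be as in Lemma \ref{lem:directed}, and put $s=d(y,y')$. Choose an integer
$t\geq t_0$ with $\delta t\geq 2\beta s$, and let $S$ be the finite set
$C(y)\cap B(y,2t)$. By (b), for each $u\in S$ there is $u'\in C(y')$ with
$d(u,u')\leq\beta s$. Since $C(y')$ is directed, some vertex $x'$ lies in all the
cones $C(u')$.

For large $i$, \eqref{eq:limit} shows that $S=I(x_i,y)\cap B(y,2t)$ and that
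$e(x_i,x',u')=0$ for every $u\in S$. Hence $e(x_i,x',u)\leq 2\beta s\leq\delta t$
for every $u\in S$. Once $i$ also exceeds $t$ and $d(y,x')$, this contradicts the
choice of $x_i,y_i$.
\end{proof}

\section{Filling cycles along geodesics}

In this section we formulate the statement that will be proved by induction on
dimension, and show that it implies a local version of itself.

\begin{defn}[Partial resolution, cell, support]
A {\em partial resolution of length $n$} is an exact sequence of $\Z G$-modules
\[ P_n\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }P_1
   \xrightarrow{\ \partial\ }P_0=\Z G\xrightarrow{\ \partial\ }\Z\longrightarrow 0, \]
where the map $\Z G\to\Z$ is the augmentation and each $P_j$ is free with a chosen
finite basis. The basis of $P_0$ is $\{1\}$.

Fix a vertex $o\in V$. A {\em $j$-cell} is an element $gb$, with $g\in G$ and $b$
in the basis of $P_j$, and its {\em position} is the vertex $go$. A
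{\em $j$-chain} is an element $z\in P_j$, and it is a {\em cycle} if
$\partial z=0$. A chain is a unique $\Z$-linear combination of cells. Its
{\em support} $\supp z$ is the set of positions of the cells with non-zero
coefficient, and its {\em norm} $\|z\|$ is the sum of the absolute values of the
coefficients.
\end{defn}

\noindent
A partial resolution of length $n$ extends to one of length $n+1$ exactly when its
module of $n$-cycles is finitely generated.

Given a partial resolution, we fix an integer $\kappa\geq1$ with two properties.
Every vertex is within $\kappa$ of the orbit $Go$. For every cell $\sigma$ of
positive degree and position $y$, the chain $\partial\sigma$ is supported in
$B(y,\kappa)$ and has norm at most $\kappa$. All constants below may depend on
$\Gamma$, the action and the partial resolution.

\begin{lem}[Bounded fillings]\label{lem:bounded}
Fix a partial resolution of length $n$. For each $r$ there is $r'$ such that the
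following hold.
\begin{enumerate}
\item The $n$-cycles supported in balls of radius $r$ generate a finitely
generated $\Z G$-module.
\item If $j<n$, every $j$-cycle $z$ supported in a ball $B(y,r)$ bounds a chain
supported in $B(y,r')$ of norm at most $r'\|z\|$.
\item If $j<n$ and a $j$-cycle $z$ bounds a chain supported in a subset $S$ of a
ball of radius $r$, then it bounds a chain supported in $S$ of norm at most
$r'\|z\|$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many $G$-orbits of pairs $(y,S)$ with $S\subseteq B(y,r)$, so
it is enough to consider one such pair. Only finitely many cells have position in
a given ball. Thus in each part the cycles in question form a free abelian group
of finite rank, and (1) follows. For (2) and (3), choose a filling for each
element of a basis of this group, using exactness in (2) and the hypothesis in
(3), and extend linearly. A linear map on a group of finite rank increases norms
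by at most a constant factor.
\end{proof}

\begin{defn}[Gain, trail]
Let $x\in V$ and $0<\eps<1$. The {\em gain} of a move from $u$ to $v$ is
\begin{align*}
\gamma^x_\eps(u,v)&=d(x,u)-d(x,v)-(1-\eps)\,d(u,v)\\
                  &=\eps\, d(u,v)-e(x,v,u).
\end{align*}
For $S\subseteq V$ and $c\geq0$, the {\em trail} of $S$ towards $x$ is
\[ T^x_{\eps,c}(S)=\{v\in V:\gamma^x_\eps(u,v)\geq -c\ \text{ for some } u\in S\}. \]
\end{defn}

\noindent
So the gain is positive when the move approaches $x$ by more than a fraction
$1-\eps$ of its length. The definition and the triangle inequality give, for
$0<\delta\leq\eps$,
\begin{gather}
\gamma^x_\eps(u,v)\geq\gamma^x_\eps(u,p)+\gamma^x_\eps(p,v),\label{eq:super}\\
-2d(u,v)\leq\gamma^x_\eps(u,v)\leq d(x,u)-d(x,v),\label{eq:range}\\
\gamma^x_\eps(u,v)=\gamma^x_\delta(u,v)+(\eps-\delta)\,d(u,v).\label{eq:change}
\end{gather}
By \eqref{eq:super} and \eqref{eq:range}, the $r$-neighborhood of
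$T^x_{\eps,c}(S)$ lies in $T^x_{\eps,c+2r}(S)$. Since $\gamma^x_\eps(u,x)\geq0$
for every $u$, it follows that
\begin{equation}\label{eq:ball}
B(x,r)\subseteq T^x_{\eps,2r}(S)\quad\text{whenever } S\neq\emptyset.
\end{equation}

\begin{defn}[Geodesic fillings]
A partial resolution of length greater than $j$ has {\em geodesic fillings in
degree $j$} if for every $0<\eps<1$ there is $c\geq 0$ such that, for all
$x\in V$, every $j$-cycle $z$ bounds a chain supported in
$T^x_{\eps,c}(\supp z)$.
\end{defn}

\noindent
Such a filling may reach all the way to $x$, even when $z$ is small. The next
proposition cuts it off. It is essential that $c$ is chosen before $L$.

\begin{prop}[Local fillings]\label{prop:local}
Suppose a partial resolution has geodesic fillings in degree $j$. For every
$0<\eps<1$ there is $c\geq0$, and then for every $L$ there is $L'$, with the
following property. For all $x,y\in V$, every $j$-cycle $z$ supported in $B(y,L)$
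bounds a chain supported in
\[ B(y,L')\cap T^x_{\eps,c}(\supp z). \]
\end{prop}

\begin{proof}
Put $\delta=\eps/(4\beta+4)$, and let $c$ be the constant for geodesic fillings
with parameter $\delta$. Given $L$, put $K=c+2L+3\kappa$ and $t_0=K/\delta$. Let
$D$ be given by Proposition \ref{prop:merge} for $\delta$ and $t_0$, and set
$L'=3D+\kappa+c$.

Now take $x,y,z$ as in the statement, and let $t$ and $x'$ be given by Proposition
\ref{prop:merge}. Thus $K\leq\delta t$. We proceed in three steps.

\smallskip\noindent
\textbf{Step 1}: {\em Move the cycle to distance about $t$ from $y$.}
Write $z=\partial w$ with $w$ supported in $T^x_{\delta,c}(\supp z)$. Split
$w=w_1+w_2$, where $w_1$ consists of the cells with position in $B(y,t)$. The
chain $w_1$ is supported in $B(y,L')\cap T^x_{\eps,c}(\supp z)$. It remains to
fill the cycle
\[ z'=z-\partial w_1=\partial w_2 \]
inside the same set.

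Let $p\in\supp z'$. The first expression for $z'$ gives $d(y,p)\leq t+\kappa$,
since $L\leq t$. The second shows that $p$ is within $\kappa$ of $\supp w_2$.
Hence $d(y,p)\geq t-\kappa$, and there is $u_p\in\supp z$ with
\begin{equation}\label{eq:up}
\gamma^x_\delta(u_p,p)\geq -c-2\kappa.
\end{equation}
We have $d(u_p,p)\geq t-\kappa-L$ and $\eps-\delta=(4\beta+3)\delta<1$, so
\eqref{eq:change} gives
\begin{equation}\label{eq:credit}
\gamma^x_\eps(u_p,p)\geq(4\beta+3)\delta t-K.
\end{equation}

\smallskip\noindent
\textbf{Step 2}: {\em The vertex $x'$ is nearly between $x$ and each
$p\in\supp z'$.}
By \eqref{eq:super}, \eqref{eq:range} and \eqref{eq:up} we have
$\gamma^x_\delta(y,p)\geq-2L-c-2\kappa$. Therefore
\[ e(x,p,y)=\delta\, d(y,p)-\gamma^x_\delta(y,p)\leq\delta t+K\leq 2\delta t. \]
By Lemma \ref{lem:proj} there is $p'\in I(x,y)$ with
$d(p,p')\leq2\beta\delta t\leq t/2$. Since $\kappa\leq\delta t\leq t/2$, we get
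$d(y,p')\leq 2t$. So $e(x,x',p')\leq\delta t$ by the choice of $x'$, and
\begin{equation}\label{eq:debit}
e(x,x',p)\leq e(x,x',p')+2d(p,p')\leq(4\beta+1)\delta t.
\end{equation}

\smallskip\noindent
\textbf{Step 3}: {\em Fill $z'$ towards $x'$.}
Write $z'=\partial w_3$ with $w_3$ supported in $T^{x'}_{\delta,c}(\supp z')$. Let
$v\in\supp w_3$, and choose $p\in\supp z'$ with $\gamma^{x'}_\delta(p,v)\geq-c$.
We have
\[ d(x,p)=d(x,x')+d(x',p)-e(x,x',p),\qquad d(x,v)\leq d(x,x')+d(x',v). \]
Together with \eqref{eq:debit}, these give
\[ \gamma^x_\eps(p,v)\geq\gamma^x_\delta(p,v)
   \geq\gamma^{x'}_\delta(p,v)-e(x,x',p)\geq-c-(4\beta+1)\delta t. \]
Adding \eqref{eq:credit} and using \eqref{eq:super}, we obtain
\[ \gamma^x_\eps(u_p,v)\geq 2\delta t-K-c\geq0. \]
So $v\in T^x_{\eps,c}(\supp z)$. Finally $d(x',v)\leq d(x',p)+c$ by
\eqref{eq:range}, whence
\[ d(y,v)\leq 2d(y,x')+d(y,p)+c\leq 2D+t+\kappa+c\leq L'. \]
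Thus $w_1+w_3$ is the required filling of $z$.
\end{proof}

\section{Finiteness and higher almost convexity}\label{sec:finiteness}

We now carry out the induction. In the next two lemmas, $P$ is a partial
resolution of length $n\geq0$ that has geodesic fillings in all degrees $j<n$, and
$0<\eps<1$ is fixed. The maps we construct are $\Z$-linear, and are not required
to be $G$-equivariant.

\begin{lem}[Pushing towards a basepoint]\label{lem:push}
There is $R\geq 2$ such that for every $x\in V$ there is a chain map
$\phi\colon P\to P$, lifting the identity of $\Z$, with the following properties.
If $\sigma$ is a cell with position $y$, then
\begin{enumerate}
\item $\phi(\sigma)$ is supported in $B(y,R)$ and has norm at most $R$;
\item if $d(x,y)>R$, then $\gamma^x_\eps(y,v)\geq1$ for all
$v\in\supp\phi(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j<n$, let $c_j$ be the constant $c$ of Proposition \ref{prop:local} in degree
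$j$. Define $M_n=1$ and $M_j=M_{j+1}+c_j+2\kappa$. By induction on $j$ we define
$\phi$ on $j$-cells, together with constants $R_0\leq R_1\leq\cdots\leq R_n$
independent of $x$. We require that (1) and (2) hold for $j$-cells with $R_j$ in
place of $R$, and with gain at least $M_j$ in (2). Then $R=R_n$ will do.

Choose a positive integer $m$ with $\eps m-2\kappa\geq M_0$, and put
$R_0=m+\kappa$. Let $\sigma$ be a $0$-cell with position $y$. If $d(x,y)<m$, put
$\phi(\sigma)=\sigma$. Otherwise choose $u\in I(x,y)$ with $d(y,u)=m$, and let
$\phi(\sigma)$ be a $0$-cell with position $v\in B(u,\kappa)$. Then
$\gamma^x_\eps(y,v)\geq\eps m-2\kappa\geq M_0$.

Suppose $\phi$ is defined up to degree $j<n$, and let $\sigma$ be a $(j+1)$-cell
with position $y$. Then $z=\phi(\partial\sigma)$ is a $j$-cycle supported in
$B(y,R_j+\kappa)$, of norm at most $\kappa R_j$. By Proposition \ref{prop:local}
with $L=R_j+\kappa$, it bounds a chain supported in
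$B(y,L')\cap T^x_{\eps,c_j}(\supp z)$. By Lemma \ref{lem:bounded}(3) we may choose
this chain with norm bounded independently of $x$ and $\sigma$. Define
$\phi(\sigma)$ to be this chain. Let $R_{j+1}$ be the largest of $L'$,
$R_j+\kappa$ and the bound on the norm. Then (1) holds.

If $d(x,y)>R_{j+1}$, every cell in $\partial\sigma$ has position at distance more
than $R_j$ from $x$. By induction, \eqref{eq:super} and \eqref{eq:range}, every
$u\in\supp z$ satisfies $\gamma^x_\eps(y,u)\geq M_j-2\kappa$. Hence every
$v\in\supp\phi(\sigma)$ satisfies
$\gamma^x_\eps(y,v)\geq M_j-2\kappa-c_j=M_{j+1}$.
\end{proof}

\begin{lem}[Iterating the push]\label{lem:iterate}
Let $R$ and $\phi$ be as in Lemma \ref{lem:push}. There is $R'$ such that for
every $x\in V$ there is a $\Z$-linear map $\theta\colon P_n\to P_n$ with the
following properties.
\begin{enumerate}
\item For each $n$-cell $\sigma$ with position $y$, the chain $\theta(\sigma)$ is
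a cycle supported in $B(y,R')$, of norm at most $R'$.
\item If $N\geq0$ is an integer and $z$ is an $n$-cycle supported in $B(x,N)$,
then
\begin{equation}\label{eq:telescope}
z=\sum_{i=0}^{N-1}\theta(\phi^iz)+\phi^Nz.
\end{equation}
The cycle $\phi^Nz$ is supported in $B(x,2R)$, and every $\phi^iz$ is supported in
$T^x_{\eps,4R}(\supp z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We build maps $H\colon P_j\to P_{j+1}$ for $j<n$ with
$\partial H+H\partial=\mathrm{id}-\phi$, starting from $H=0$ on $\Z$. Suppose $H$
is defined below degree $j$, and sends each cell to a chain of bounded norm
supported within bounded distance of its position. For each $j$-cell $\sigma$, the
chain
\[ \sigma-\phi(\sigma)-H(\partial\sigma) \]
is then a cycle of bounded norm, supported within bounded distance of the position
of $\sigma$. If $j<n$, let $H(\sigma)$ be a filling of this cycle given by Lemma
\ref{lem:bounded}(2). If $j=n$, call this cycle $\theta(\sigma)$. All the bounds
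are independent of $x$, which proves (1).

For an $n$-cycle $z$ we have $z-\phi z=\theta z$. Applying this to the cycles
$\phi^iz$ and summing gives \eqref{eq:telescope}.

The map $\phi$ sends a cell positioned in $B(x,R)$ to a chain supported in
$B(x,2R)$. By \eqref{eq:range}, it sends any other cell to a chain supported
strictly closer to $x$ than that cell. So $\phi^iz$ is supported in the ball about
$x$ of radius $\max\{N-i,2R\}$.

Lastly, let $v\in\supp\phi^iz$. There is a sequence $y_0,y_1,\dots,y_i=v$, with
$y_0\in\supp z$, in which each $y_{l+1}$ lies in the support of the image of a
cell with position $y_l$. If none of $y_0,\dots,y_{i-1}$ lies in $B(x,R)$, then
$\gamma^x_\eps(y_0,v)\geq0$ by \eqref{eq:super}. Otherwise $v\in B(x,2R)$, and
\eqref{eq:ball} applies. In both cases $v\in T^x_{\eps,4R}(\supp z)$.
\end{proof}

\begin{prop}[Inductive step]\label{prop:step}
Let $P$ be a partial resolution of length $n\geq0$ with geodesic fillings in all
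degrees $j<n$. Then $P$ extends to a partial resolution of length $n+1$, and every
such extension has geodesic fillings in degree $n$.
\end{prop}

\begin{proof}
First apply Lemma \ref{lem:iterate} with $\eps=\frac12$ and $x=o$. By
\eqref{eq:telescope}, every $n$-cycle is a sum of cycles supported in balls of
radius $\max\{R',2R\}$. By Lemma \ref{lem:bounded}(1) the module of $n$-cycles is
finitely generated, so $P$ extends.

Now fix any extension and any $0<\eps<1$, and let $R,R'$ be the constants of
Lemmas \ref{lem:push} and \ref{lem:iterate} for this $\eps$. Let $r'$ be given by
Lemma \ref{lem:bounded} for the extension, with $r=\max\{R',2R\}$. Take $x\in V$
and a non-zero $n$-cycle $z$, and choose an integer $N$ with
$\supp z\subseteq B(x,N)$.

For each $n$-cell $\sigma$, write $\theta(\sigma)=\partial H(\sigma)$, where
$H(\sigma)$ is supported within $r'$ of the position of $\sigma$ and has norm at
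most $r'R'$. Extend $H$ linearly. Also write $\phi^Nz=\partial w_0$, where $w_0$
is supported in $B(x,r')$ and $\|w_0\|\leq r'\|\phi^Nz\|$. By
\eqref{eq:telescope}, the chain
\[ w=\sum_{i=0}^{N-1}H(\phi^iz)+w_0 \]
has boundary $z$. By Lemma \ref{lem:iterate}(2) and \eqref{eq:ball}, it is
supported in $T^x_{\eps,c}(\supp z)$ for $c=4R+2r'$. This constant does not depend
on $x$ or $z$.
\end{proof}

\noindent
For later use, note that $\|\phi^iz\|\leq R^i\|z\|$ and $R\geq 2$, so the filling
just constructed satisfies
\begin{equation}\label{eq:norm}
\|w\|\leq r'(R'+1)R^N\|z\|.
\end{equation}

\begin{thm}\label{thm:main}
Every group that acts geometrically on a connected, locally finite graph with
stable intervals is of type $\F_\infty$.
\end{thm}

\begin{proof}
The augmentation $\Z G\to\Z$ is a partial resolution of length $0$, and it
satisfies the hypothesis of Proposition \ref{prop:step} vacuously. Having geodesic
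fillings in degree $j$ depends only on the part of a resolution up to degree
$j+1$, so we may apply that proposition repeatedly. This gives a free resolution
that is finitely generated in every degree, so $G$ is of type $\FP_\infty$. It is
finitely presented by Lemma \ref{lem:fp}, and hence of type $\F_\infty$.
\end{proof}

\begin{cor}\label{cor:fftp}
If $(G,X)$ has the \fftp, then $G$ is of type $\F_\infty$. The same holds if $G$
acts geometrically on any connected, locally finite graph with this property.
\end{cor}

\begin{proof}
Combine Lemma \ref{lem:fftp} with Theorem \ref{thm:main}.
\end{proof}

The proof also controls the position and size of fillings. For $n=0$, part (2)
below is a coarse form of almost convexity. Part (3) is a homological counterpart,
in all dimensions, of the second order isoperimetric inequality in \cite{Efin}.

\begin{thm}\label{thm:higher}
Let $G$ act geometrically on a connected, locally finite graph with stable
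intervals. Let $P$ be any resolution of $\Z$ by finitely generated, based free
$\Z G$-modules, beginning with the augmentation $\Z G\to\Z$. For each $n\geq0$
there are constants $c$ and $A$ such that the following hold.
\begin{enumerate}
\item Every $n$-cycle supported in a ball $B(x,N)$ bounds a chain supported in
$B(x,N+c)$.
\item For every $L$ there is $L'$ such that, for all $x$, $y$ and $N$, every
$n$-cycle supported in $B(x,N)\cap B(y,L)$ bounds a chain supported in
$B(x,N+c)\cap B(y,L')$.
\item If $n\geq1$, every $n$-cycle $z$ bounds a chain of norm at most $A^{\|z\|}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:step} and induction, $P$ has geodesic fillings in every
degree. Take $\eps=\frac12$. If $S\subseteq B(x,N)$, then
$T^x_{\eps,c}(S)\subseteq B(x,N+c)$ by \eqref{eq:range}. So (1) follows from the
definition of geodesic fillings, and (2) follows from Proposition
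\ref{prop:local}.

For (3), let $z\neq0$, and join two cells of $z$ when their positions are at most
$2\kappa$ apart. The connected components give a decomposition
$z=z_1+\dots+z_l$ with $\|z\|=\sum\|z_i\|$. The chains $\partial z_i$ have
pairwise disjoint supports and sum to zero, so each $z_i$ is a cycle. Moreover
$z_i$ is supported in a ball of radius $2\kappa\|z_i\|$. By \eqref{eq:norm} there
is a constant $A\geq2$ such that each $z_i$ bounds a chain of norm at most
$A^{\|z_i\|}$. Since $\sum A^{\|z_i\|}\leq A^{\|z\|}$, the result follows.
\end{proof}

The diagram below places these results among the properties considered in
\cite{Eloop}. The second arrow in the top row is Theorem \ref{thm:main}.
\[
\begin{array}{ccccc}
\text{falsification by fellow traveler}&\Longrightarrow&\text{stable intervals}
 &\Longrightarrow&\F_\infty\\
\Downarrow&&\Downarrow&&\Downarrow\\
\text{basepoint loop shortening}&\Longrightarrow&\text{almost convex}
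 &\Longrightarrow&\F_2
\end{array}
\]

\section{Examples}

Theorem \ref{thm:main} can be used in two directions. The first two examples use
it to exclude the \fftp\ for all generating sets at once. The third uses it to
establish finiteness properties.

\begin{eg}
Let $G_n$ be the kernel of the homomorphism from a product of $n$ free groups of
rank two to $\Z$ that sends each standard generator to $1$.
\end{eg}

\noindent
Stallings \cite{Stallings} for $n=3$, and Bieri \cite{Bieri} in general, showed
that $G_n$ is of type $\F_{n-1}$ but not $\FP_n$. For $n\geq3$ its Dehn function
is quadratic \cite{DERY,CF}. The group $G_3$ is the group $G_S$ of \cite{Eloop},
where the failure of $\F_3$ is used to exclude the \fftp. For $n\geq4$ neither
that argument nor the Dehn function gives an obstruction. By Theorem
\ref{thm:main}, no $G_n$ acts geometrically on a graph with stable intervals. So
for every finite $m$ there is a group of type $\F_m$, with quadratic Dehn
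function, that fails the \fftp\ for every finite generating set.

\begin{eg}
Let $\Lambda$ be a non-empty finite flag complex. Let $H_\Lambda$ be the kernel of
the homomorphism from the right-angled Artin group of $\Lambda$ to $\Z$ that sends
each standard generator to $1$.
\end{eg}

\noindent
Bestvina and Brady \cite{BB} proved that $H_\Lambda$ is finitely presented exactly
when $\Lambda$ is simply connected, and of type $\FP_\infty$ exactly when
$\Lambda$ is acyclic. So if $H_\Lambda$ has the \fftp\ for some finite generating
set, then $\Lambda$ is contractible.

\begin{eg}
A connected graph is {\em weakly modular} if the following holds whenever $v,w$
are distinct vertices at the same distance $k\geq1$ from a vertex $x$. If $v$ and
$w$ are adjacent, or have a common neighbor at distance $k+1$ from $x$, then they
have a common neighbor at distance $k-1$ from $x$.
\end{eg}

\noindent
This class contains the median, bridged and Helly graphs, each of which comes with
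its own contractible complex. For general weakly modular graphs, Chalopin, Chepoi,
Hirai and Osajda \cite{CCHO} prove a quadratic isoperimetric inequality, and
propose a higher dimensional complex whose properties they leave open. Every
weakly modular graph has $1$-stable intervals \cite[Lemma 6.5]{Helly}, so Theorem
\ref{thm:main} gives the following.

\begin{cor}\label{cor:wm}
Every group acting geometrically on a locally finite weakly modular graph is of
type $\F_\infty$.
\end{cor}

\section{Open questions}

Can the exponential bound in Theorem \ref{thm:higher} be replaced by a polynomial
one? The constant $D$ in Proposition \ref{prop:merge} comes from a compactness
argument, and a bound linear in $t_0$ would be a natural first step. Our constants
also grow with the dimension, so we do not obtain a finite classifying space. Does
a torsion-free group with the \fftp\ have one? Finally, the proof uses stability
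of intervals in an essential way, and it does not answer the question in
\cite{Eloop} of whether the loop shortening properties imply type $\F_3$.

\end{document}
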